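\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\numberwithin{proposition}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\id}{\mathrm{id}_D}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\bar}{\overline}

\title[Permutation-invariant optimizers]{A Short Proof of the Existence and Uniqueness of Permutation-Invariant Optimizers for the Parisi Formula}
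\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Issa \cite{issa} proved that the Parisi formula of a convex permutation-invariant vector spin glass can be restricted to permutation-invariant paths, and that for diagonal models the restricted problem has exactly one optimizer.

We deduce these results directly from the Parisi formula. After an explicit symmetric perturbation of the covariance, the Cauchy--Schwarz inequality and the completion of a square show that there is only one optimizer, which must then be invariant. The argument uses no enriched free energy, no Hamilton--Jacobi equation and no information on the overlap. We also prove in full the strict concavity needed for diagonal models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preamble}

Fix $D\geq 2$. We equip $\R^{D\times D}$ with the Frobenius product $a\cdot b$ and its norm $|a|$, and we order symmetric matrices by the cone $S^D_+$ of positive semi-definite matrices. Call $\xi:\R^{D\times D}\to\R$ \emph{admissible} if it is the sum of an absolutely convergent power series, is convex on $S^D_+$, vanishes at $0$, and if for each $N$ there is a centered Gaussian process $H_N$ on $\R^{D\times N}$ with
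\begin{equation*}
\E[H_N(\sigma)H_N(\tau)]=N\xi\left(\frac{\sigma\tau^*}{N}\right).
\end{equation*}
Let $P_1$ be a probability measure on the closed unit ball of $\R^D$, and sample the columns of $\sigma$ from $P_N=P_1^{\otimes N}$. The free energy at $t\geq0$ is
\begin{equation}\label{e.fe}
\bar F_N(t)=-\frac1N\E\log\int\exp\left(\sqrt{2t}H_N(\sigma)-Nt\xi\left(\frac{\sigma\sigma^*}{N}\right)\right)\d P_N(\sigma).
\end{equation}
Two of these conditions are normalizations. Any compactly supported $P_1$ is brought into the unit ball by scaling. Replacing $H_N$ by $H_N-H_N(0)$ removes a constant term from $\xi$, and subtracts $t\xi(0)$ from both sides of \eqref{e.matrix} and \eqref{e.vector} below.

For $C=S^D_+$ or $C=\R_+$, let $\Q(C)$ be the set of \emph{bounded}, right-continuous, nondecreasing paths $[0,1)\to C$, and let
\begin{equation*}
\K=\{\fp\in\Q(S^D_+) : |\fp(u)|\leq1\text{ for all }u\}.
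\end{equation*}
We abbreviate $\int_0^1\xi(\fp(u))\,\d u$ to $\int\xi(\fp)$. With $\psi$ the cascade transform of $P_1$, whose definition is recalled in Section~\ref{s.functional}, set
\begin{equation*}
\J_\xi(\fq,\fr)=\psi(\fq)-\langle\fq,\fr\rangle_{L^2}+\int\xi(\fr),
\qquad
\Par_\xi(\fp)=\J_\xi(\nabla\xi(\fp),\fp).
\end{equation*}
The second definition makes sense because, for admissible $\xi$, the map $\nabla\xi$ sends $S^D_+$ to itself and is nondecreasing \cite[Propositions~6.4 and~6.6]{mourrat}. Our starting point is the Parisi formula, in its two usual forms.

\begin{theorem}[\cite{cm}]\label{t.parisi}
For every admissible $\xi$ and every $t\geq0$,
\begin{equation*}
\lim_{N\to\infty}\bar F_N(t)=\sup_{\fp\in\K}\Par_{t\xi}(\fp)=\sup_{\fq\in\Q(S^D_+)}\ \inf_{\fr\in\Q(S^D_+)}\J_{t\xi}(\fq,\fr).
\end{equation*}
\end{theorem}

The first expression is \cite[Proposition~8.1]{cm}, as stated in \cite[Theorem~1.1]{ci}, and the second is \cite[Theorem~1.1]{cm}. Neither involves any symmetry or uniqueness.

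For a permutation $\pi\in\mathscr S_D$ and a matrix $a$, write $a^\pi=(a_{\pi(d)\pi(d')})_{d,d'}$. A matrix or a path is \emph{permutation-invariant} if it is fixed by all these maps. The model is \emph{permutation-invariant} if $\xi(a^\pi)=\xi(a)$ for all $a$ and $\pi$, and $P_1$ is preserved by permutations of the coordinates. It is \emph{diagonal} if $\xi(a)$ is a function of $a_{11},\dots,a_{DD}$ alone.

\subsection{Main results}

Let $\mathbf 1_D$ be the $D\times D$ matrix of ones. For $p_1,p_2\in\Q(\R_+)$, put
\begin{equation*}
(p_1,p_2)^\perp=p_1\left(\id-\frac{\mathbf 1_D}{D}\right)+p_2\frac{\mathbf 1_D}{D}.
\end{equation*}
We give new proofs of the next two statements, which are \cite[Theorems~1.2 and~1.3]{issa}.

\begin{theorem}\label{t.matrix}
Let $\xi$ be admissible and the model permutation-invariant. For $t\geq0$,
\begin{equation}\label{e.matrix}
\begin{split}
\lim_{N\to\infty}\bar F_N(t)=\sup_{(p_1,p_2)}\inf_{(r_1,r_2)}\bigg\{&\psi\big((p_1,p_2)^\perp\big)-\langle p_1,r_1\rangle_{L^2}-\langle p_2,r_2\rangle_{L^2}\\
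&+t\int\xi\left(\Big(\frac{r_1}{D-1},r_2\Big)^\perp\right)\bigg\},
\end{split}
\end{equation}
where both pairs range over $\Q(\R_+)^2$. The supremum is attained.
\end{theorem}

Write $\xi^*(a)=\sup_{b\in S^D_+}\{a\cdot b-\xi(b)\}\in[0,+\infty]$.

\begin{theorem}\label{t.vector}
Let $\xi$ be admissible and the model permutation-invariant and diagonal. For $t>0$,
\begin{equation}\label{e.vector}
\lim_{N\to\infty}\bar F_N(t)=\max_{p\in\Q(\R_+)}\left\{\psi(p\,\id)-t\int\xi^*\left(\frac{p\,\id}{t}\right)\right\}.
\end{equation}
The maximizer is unique, except when $P_1=\delta_0$ and $\nabla\xi(0)\neq0$.
\end{theorem}

\begin{remark}
These statements differ from those in the July 2024 version of \cite{issa} in two small ways. There, the last term of \eqref{e.matrix} is misprinted with $p_1,p_2$ in place of $r_1,r_2$; the formula above is the one derived in \cite[Section~5.1]{issa}. Also, the degenerate exception in Theorem~\ref{t.vector} is not mentioned there, but it is necessary. If $P_1=\delta_0$ and $\xi(a)=\operatorname{tr}a$, then $\psi=0$ and every path $p\leq t$ is a maximizer.
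\end{remark}

\subsection{Motivations}

If the Parisi functional has a single maximizer, that maximizer inherits every symmetry of the model. Since uniqueness is not available in general, one perturbs the model. The existing arguments of this kind need substantial input beyond Theorem~\ref{t.parisi}.

Bates and Sohn \cite{bs}, who obtained the first such result for the balanced Potts model, pass to a generic symmetric covariance. They prove that the Parisi formula is differentiable in its coefficients, and then use the Ghirlanda--Guerra identities and synchronization. Chen \cite{chenpotts} treats the Potts model with self-overlap correction by adding an external field driven by a cascade. He relies on the differentiability of the resulting enriched free energy, and on the description of an optimizer as a limit of conditional overlaps, both from \cite{cm}. Issa \cite{issa} combines this differentiability with viscosity solutions of Hamilton--Jacobi equations on cones and their finite-dimensional approximations. A shorter route is provided by the later theorem of Chen and Issa \cite{ci}, that enriched models have a unique optimizer, but this again rests on the differentiability of the enriched free energy and on the equation it solves. Chen, Issa and Mourrat \cite{cim} prove uniqueness without perturbation for multi-species models, using optimal transport; in the present setting, these are the diagonal models for which $P_1$ is a product measure.

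Our observation is that, for a suitable perturbation of $\xi$, uniqueness follows from Theorem~\ref{t.parisi} by two elementary inequalities. Vary one coefficient of the covariance. The Cauchy--Schwarz inequality shows that the free energy is semi-concave in this coefficient. Keeping the path $\fq$ frozen shows that each maximizer supplies a smooth function touching the free energy from below. All these functions must have the same slope, and the slopes are moments which determine the maximizer. Because $\fq$ is frozen, $\psi$ is never differentiated.

Several ideas here are borrowed. Recovering the moments of a Parisi measure from a generic covariance is due to Talagrand \cite{talagrand}, and Panchenko \cite{pandiff} obtained the required differentiability by playing the convexity of the free energy against the variational formula. Symmetric generic perturbations come from \cite{bs}, and an envelope argument involving $\xi^*$ appears in \cite{ci}. For the uniqueness in Theorem~\ref{t.vector}, Issa quotes a strict concavity theorem of Chen \cite{chenpde}. We prove what is needed by the control method of Auffinger and Chen \cite{ac}, in the form given by Jagannath and Tobasco \cite{jt}. We make their argument quantitative, so that only step paths have to be considered. The results of \cite{issa} on nonconvex models are not revisited.

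\subsection{Organization of the paper}

Section~\ref{s.functional} defines $\psi$ and records a few immediate facts. Section~\ref{s.perturbed} contains the main argument. We deduce \eqref{e.matrix} and \eqref{e.vector} in Section~\ref{s.invariant}, and the uniqueness statement in Section~\ref{s.unique}.

\section{The Parisi functional}\label{s.functional}

Let $\fq\in\Q(S^D_+)$ be a step path, equal to $q_k$ on $[u_k,u_{k+1})$, where $0=u_0<\dots<u_{n+1}=1$. Let $q_{-1}=0$ and let $z$ be a standard Gaussian vector in $\R^D$. Define, for $k=n,\dots,0$,
\begin{equation}\label{e.recursion}
\begin{split}
\phi_n(x)&=\log\int\exp(x\cdot\sigma-\sigma\cdot q_n\sigma)\,\d P_1(\sigma),\\
\phi_{k-1}(x)&=\frac1{u_k}\log\E\exp\Big(u_k\phi_k\big(x+\sqrt{2(q_k-q_{k-1})}\,z\big)\Big),
\end{split}
\end{equation}
where $u^{-1}\log\E\exp(uX)$ means $\E X$ if $u=0$. Then $\psi(\fq)=-\phi_{-1}(0)$; see \cite[Theorem~2.9]{panbook} for the equivalence with the definition by cascades. The function $\psi$ is $1$-Lipschitz for the $L^1$ norm \cite[Proposition~5.1]{cm}, and it is extended to $\Q(S^D_+)$ by continuity.

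Replacing $\xi$ by $t\xi$, and noting that $(t\xi)^*=t\xi^*(\cdot/t)$ for $t>0$, \emph{we take $t=1$ from now on}. We write $f(\xi)=\lim_N\bar F_N(1)$.

By convexity, for $a\in S^D_+$ the supremum defining $\xi^*(\nabla\xi(a))$ is attained at $b=a$. Hence, for $\fp\in\K$ and $\fq=\nabla\xi(\fp)$,
\begin{equation}\label{e.dual}
\Par_\xi(\fp)=\inf_{\fr}\J_\xi(\fq,\fr)=\psi(\fq)-\int\xi^*(\fq).
\end{equation}
For an arbitrary $\fq\in\Q(S^D_+)$, Theorem~\ref{t.parisi} and the definition of $\xi^*$ give
\begin{equation}\label{e.lower}
f(\xi)\geq\inf_{\fr}\J_\xi(\fq,\fr)\geq\psi(\fq)-\int\xi^*(\fq).
\end{equation}

Let $e_1,\dots,e_D$ be the canonical basis of $\R^D$, and let
\begin{equation*}
V=\{e_d+e_{d'}:1\leq d\leq d'\leq D\}.
\end{equation*}
A symmetric matrix $a$ is a linear function of the numbers $(v\cdot av)_{v\in V}$. For $\fp\in\K$, each function $v\cdot\fp v$ is nondecreasing with values in $[0,4]$. By Helly's selection theorem, $\K$ is therefore compact in $L^1$. Since $\Par_\xi$ is continuous on $\K$, it has a maximizer there.

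\section{Uniqueness of the optimizer for perturbed models}\label{s.perturbed}

No symmetry is assumed in this section. Admissible functions form a convex cone, since independent Hamiltonians can be added. The function $a\mapsto|a|^2$ is admissible, with Hamiltonian $N^{-1/2}\sum_{i,j}g_{ij}\,\sigma_i\cdot\sigma_j$. Here $\sigma_i$ is the $i$-th column of $\sigma$ and the $g$'s are independent standard Gaussians. For $v\in\R^D$ and $k\geq1$, the function $a\mapsto(v\cdot av)^k$ is also admissible, with Hamiltonian
\begin{equation*}
N^{(1-k)/2}\sum_{i_1,\dots,i_k=1}^Ng_{i_1\dots i_k}(v\cdot\sigma_{i_1})\cdots(v\cdot\sigma_{i_k}).
\end{equation*}
Our perturbation is
\begin{equation}\label{e.zeta}
\zeta(a)=|a|^2+\sum_{v\in V}\sum_{k\geq1}\frac{(v\cdot av)^k}{k!}.
\end{equation}
It is admissible, and it remains so if any one of its terms is deleted.

\begin{lemma}\label{l.slope}
Let $\eta$ be admissible, let $c>0$, and suppose that $\xi-\eta-c|\cdot|^2$ is admissible. Then $\int\eta(\fp)$ has the same value for all maximizers $\fp$ of $\Par_\xi$ on $\K$.
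\end{lemma}

\begin{proof}
For $\beta\in\R$, the function $\xi_\beta=\xi+(\beta^2-1)\eta$ is admissible, and $\xi_\beta-c|\cdot|^2$ is convex on $S^D_+$. Let $g(\beta)=f(\xi_\beta)$.

\smallskip
\noindent\emph{Step 1.} We show that, with $M=\max_{|a|\leq1}|\eta(a)|$,
\begin{equation}\label{e.above}
g(1+h)+g(1-h)\leq2g(1)+2Mh^2\qquad(h\in\R).
\end{equation}
Take independent Hamiltonians $H'_N$ and $H''_N$ associated with $\xi-\eta$ and $\eta$. For the model $\xi_\beta$, the exponent in \eqref{e.fe} can be realized as
\begin{equation*}
E_\beta(\sigma)=\sqrt2\big(H'_N(\sigma)+\beta H''_N(\sigma)\big)-N\xi_\beta(\sigma\sigma^*/N).
\end{equation*}
We have $E_1=\frac12(E_{1+h}+E_{1-h})+Nh^2\eta(\sigma\sigma^*/N)$, and $|\sigma\sigma^*/N|\leq1$ on the support of $P_N$. By the Cauchy--Schwarz inequality,
\begin{equation*}
\left(\int e^{E_1}\,\d P_N\right)^2\leq e^{2NMh^2}\int e^{E_{1+h}}\,\d P_N\int e^{E_{1-h}}\,\d P_N.
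\end{equation*}
Applying $-\frac1N\E\log$ and letting $N\to\infty$ gives \eqref{e.above}.

\smallskip
\noindent\emph{Step 2.} We show that, with $L=\max_{|a|\leq1}|\nabla\eta(a)|^2/(4c)$, every maximizer $\fp$ satisfies
\begin{equation}\label{e.below}
g(\beta)\geq g(1)+(\beta^2-1)\int\eta(\fp)-L(\beta^2-1)^2\qquad(\beta\in\R).
\end{equation}
Write $\delta=\beta^2-1$. Let $a,b\in S^D_+$ with $|a|\leq1$, and let $q=\nabla\xi(a)$. The convexity of $\xi_\beta-c|\cdot|^2$ gives
\begin{equation*}
\xi_\beta(b)\geq\xi(a)+\delta\eta(a)+\big(q+\delta\nabla\eta(a)\big)\cdot(b-a)+c|b-a|^2.
\end{equation*}
Since $\xi^*(q)=q\cdot a-\xi(a)$, completing the square yields
\begin{align*}
q\cdot b-\xi_\beta(b)&\leq\xi^*(q)-\delta\eta(a)-\delta\nabla\eta(a)\cdot(b-a)-c|b-a|^2\\
&\leq\xi^*(q)-\delta\eta(a)+L\delta^2.
\end{align*}
Take the supremum over $b$, and integrate along $a=\fp(u)$. With $\fq=\nabla\xi(\fp)$, inequality \eqref{e.lower} for $\xi_\beta$ gives
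\begin{equation*}
g(\beta)\geq\psi(\fq)-\int\xi_\beta^*(\fq)\geq\psi(\fq)-\int\xi^*(\fq)+\delta\int\eta(\fp)-L\delta^2.
\end{equation*}
By \eqref{e.dual}, $\psi(\fq)-\int\xi^*(\fq)=\Par_\xi(\fp)=g(1)$, and \eqref{e.below} follows.

\smallskip
\noindent\emph{Step 3.} Conclusion. Let $\fp$ and $\fp'$ be maximizers. Use \eqref{e.below} for $\fp$ at $\beta=1+h$ and for $\fp'$ at $\beta=1-h$. Adding and comparing with \eqref{e.above}, we get
\begin{equation*}
2h\left(\int\eta(\fp)-\int\eta(\fp')\right)\leq O(h^2)\qquad\text{as }h\to0.
\end{equation*}
As $h$ can have either sign, the two integrals are equal.
\end{proof}

\begin{proposition}\label{p.generic}
For every admissible $\xi$ and every $\eps>0$, the functional $\Par_{\xi+\eps\zeta}$ has exactly one maximizer on $\K$.
\end{proposition}

\begin{proof}
Let $\fp,\fp'$ be maximizers and let $v\in V$. For each $k\geq1$, Lemma~\ref{l.slope} applies to $\xi+\eps\zeta$ with $c=\eps$ and $\eta(a)=\eps(v\cdot av)^k/k!$. So the bounded functions $v\cdot\fp v$ and $v\cdot\fp'v$ have the same moments, and hence the same law, under the Lebesgue measure on $[0,1)$. Both are nondecreasing and right-continuous, so both are the quantile function of this law. They are thus equal for every $v\in V$, and $\fp=\fp'$.
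\end{proof}

\section{Permutation-invariant optimizers}\label{s.invariant}

From here on, $\xi$ is admissible and the model is permutation-invariant.

\begin{proposition}\label{p.invariant}
The functional $\Par_\xi$ has a permutation-invariant maximizer on $\K$.
\end{proposition}

\begin{proof}
Permutations of the coordinates preserve $P_1$ and the law of $z$, so \eqref{e.recursion} gives $\psi(\fq^\pi)=\psi(\fq)$. They also preserve $V$, so $\xi_\eps=\xi+\eps\zeta$ satisfies $\xi_\eps(a^\pi)=\xi_\eps(a)$ and $\nabla\xi_\eps(a^\pi)=(\nabla\xi_\eps(a))^\pi$. Hence $\Par_{\xi_\eps}(\fp^\pi)=\Par_{\xi_\eps}(\fp)$, and the unique maximizer $\fp_\eps$ given by Proposition~\ref{p.generic} is permutation-invariant.

Since $\psi$ is Lipschitz, $\Par_{\xi_\eps}\to\Par_\xi$ uniformly on $\K$ as $\eps\to0$. Any limit point of $\fp_\eps$ in the compact set $\K$ is therefore a maximizer of $\Par_\xi$, and it is permutation-invariant.
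\end{proof}

Fix such a maximizer $\fp$, and let $\fq_\star=\nabla\xi(\fp)$. This path is permutation-invariant, and by \eqref{e.dual},
\begin{equation}\label{e.attained}
\text{both inequalities in \eqref{e.lower} are equalities at }\fq=\fq_\star.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t.matrix}]
A permutation-invariant matrix is constant on the diagonal and constant off it. It is thus a linear combination of $\id-\mathbf 1_D/D$ and $\mathbf 1_D/D$, which are complementary orthogonal projections of ranks $D-1$ and $1$. So the invariant paths in $\Q(S^D_+)$ are exactly the paths $(p_1,p_2)^\perp$, and
\begin{equation*}
(p_1,p_2)^\perp\cdot\Big(\frac{r_1}{D-1},r_2\Big)^\perp=p_1r_1+p_2r_2.
\end{equation*}
The right-hand side of \eqref{e.matrix} is therefore $\sup_\fq\inf_\fr\J_\xi(\fq,\fr)$, with $\fq$ and $\fr$ both restricted to invariant paths. The restriction on $\fr$ has no effect. Indeed, if $\fq$ is invariant, replacing $\fr$ by $\frac1{D!}\sum_\pi\fr^\pi$ preserves $\langle\fq,\fr\rangle_{L^2}$ and, by convexity, does not increase $\int\xi(\fr)$. The theorem now follows from \eqref{e.lower} and \eqref{e.attained}.
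\end{proof}

\begin{proof}[Proof of \eqref{e.vector}]
For a diagonal model, $\nabla\xi$ takes values in the diagonal matrices. Being diagonal and invariant, $\fq_\star$ equals $p\,\id$ for some $p\in\Q(\R_+)$. We conclude again by \eqref{e.lower} and \eqref{e.attained}.
\end{proof}

\section{Uniqueness for diagonal models}\label{s.unique}

The distribution function of $p\in\Q(\R_+)$ is $m(s)=\mathrm{Leb}\{u:p(u)\leq s\}$. It determines $p$. The $L^1$ distance between two paths equals the $L^1$ distance between their distribution functions.

\begin{proposition}\label{p.concave}
Suppose that $P_1$ is not a Dirac mass, and let $T>0$. There is $c>0$ with the following property. Let $p_0,p_1\in\Q(\R_+)$ be bounded by $T$, with distribution functions $m_0,m_1$, and let $p$ be the path with distribution function $m=(m_0+m_1)/2$. Then, with $h(s)=\int_s^T(m_1-m_0)$,
\begin{equation*}
G:=2\psi(p\,\id)-\psi(p_0\,\id)-\psi(p_1\,\id)\geq c\int_0^Th^2.
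\end{equation*}
\end{proposition}

\begin{proof}
Both sides are continuous in $(p_0,p_1)$ for the $L^1$ norm, and $c$ will depend only on $P_1$ and $T$. So we may assume that $p_0$ and $p_1$, and hence $p$, are step paths.

\smallskip
\noindent\emph{Step 1.} We bound $G$ from below by a second difference of
\begin{equation*}
\phi(x)=\log\int\exp(x\cdot\sigma-T|\sigma|^2)\,\d P_1(\sigma).
\end{equation*}
Set $\Phi(T,\cdot)=\phi$. Going backwards, on each interval $[a,b)\subset[0,T]$ on which $m$ takes a constant value $u$, set
\begin{equation*}
\Phi(s,x)=\frac1u\log\E\exp\Big(u\,\Phi\big(b,x+\sqrt{2(b-s)}\,z\big)\Big).
\end{equation*}
For $s\geq\max p$ we have $m(s)=1$, so $\Phi(s,x)=\log\int\exp(x\cdot\sigma-s|\sigma|^2)\,\d P_1(\sigma)$. Comparing with \eqref{e.recursion}, we see that $\Phi(0,0)=-\psi(p\,\id)$. Differentiating under the expectation shows that $|\nabla\Phi|\leq1$, that all spatial derivatives of $\Phi$ of positive order are bounded, and that, away from the jumps of $m$,
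\begin{equation}\label{e.pde}
\partial_s\Phi+\Delta\Phi+m|\nabla\Phi|^2=0.
\end{equation}

Let $B$ be a Brownian motion in $\R^D$, let $\alpha$ be a bounded progressively measurable process, and let $X_s=\sqrt2B_s+2\int_0^sm\alpha$. By It\^o's formula and \eqref{e.pde}, the drift of $\Phi(s,X_s)$ is $m|\alpha|^2-m|\alpha-\nabla\Phi|^2$. Hence
\begin{equation}\label{e.control}
-\psi(p\,\id)\geq\E\left[\phi\Big(\sqrt2B_T+2\int_0^Tm\alpha\Big)-\int_0^Tm|\alpha|^2\right],
\end{equation}
with equality if $\alpha_s=\nabla\Phi(s,X_s)$. This last condition is a stochastic differential equation for $X$ with Lipschitz drift, and we let $(X,\alpha)$ be its solution.

Inequality \eqref{e.control} also holds for $(p_0,m_0)$ and $(p_1,m_1)$, with this same $\alpha$. The terms in $|\alpha|^2$ cancel, and with $Y=\int_0^T(m_1-m_0)\alpha$ we obtain
\begin{equation}\label{e.second}
G\geq\E\big[\phi(X_T+Y)+\phi(X_T-Y)-2\phi(X_T)\big].
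\end{equation}

\smallskip
\noindent\emph{Step 2.} We use the strict convexity of $\phi$ in one direction. Let $w$ be a unit eigenvector of the covariance matrix of $P_1$, with eigenvalue $\lambda>0$. The Hessian $\nabla^2\phi(x)$ is the covariance matrix of a probability measure whose density with respect to $P_1$ is at least $e^{-2|x|-T}$. So $\nabla^2\phi(x)\geq\lambda e^{-2|x|-T}ww^*$. Since $|\alpha|\leq1$, every $x$ on the segment $[X_T-Y,X_T+Y]$ satisfies $|x|\leq\sqrt2|B_T|+2T$. On this segment, therefore,
\begin{equation}\label{e.hessian}
\nabla^2\phi\geq Www^*,\qquad\text{where }W=\lambda\exp\big(-2\sqrt2|B_T|-5T\big).
\end{equation}
Together with \eqref{e.second}, this gives $G\geq\E[W(w\cdot Y)^2]$.

\smallskip
\noindent\emph{Step 3.} We bound $w\cdot Y$ from below by correlating it with the Gaussian variable $Z=\int_0^Th\,w\cdot\d B$. Differentiate \eqref{e.pde} once and twice in the direction $w$. With all functions evaluated at $(s,X_s)$, It\^o's formula gives
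\begin{align*}
\d(w\cdot\alpha)=\d(\partial_w\Phi)&=\sqrt2\,\nabla\partial_w\Phi\cdot\d B,\\
\d(\partial_w^2\Phi)&=-2m|\nabla\partial_w\Phi|^2\,\d s+\sqrt2\,\nabla\partial_w^2\Phi\cdot\d B.
\end{align*}
By the second identity and \eqref{e.hessian}, $\E\,\partial_w^2\Phi(s,X_s)\geq\E\,\partial_w^2\phi(X_T)\geq\E W$. By the first identity and an integration by parts,
\begin{equation*}
w\cdot Y=h(0)\,\partial_w\Phi(0,0)+\sqrt2\int_0^Th\,\nabla\partial_w\Phi\cdot\d B.
\end{equation*}
Write $I=\int_0^Th^2$, which is the variance of $Z$. The It\^o isometry yields
\begin{equation*}
\E[(w\cdot Y)Z]=\sqrt2\int_0^Th(s)^2\,\E\,\partial_w^2\Phi(s,X_s)\,\d s\geq\sqrt2\,I\,\E W.
\end{equation*}
Using the Cauchy--Schwarz inequality twice, Step~2, and $\E Z^4=3I^2$, we conclude that
\begin{equation*}
2I^2(\E W)^2\leq\E\big[W(w\cdot Y)^2\big]\,\E\big[Z^2W^{-1}\big]\leq G\,I\,\big(3\,\E W^{-2}\big)^{1/2}.
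\end{equation*}
Since $G\geq0$ by Step~2, the claim holds with $c=2(\E W)^2(3\,\E W^{-2})^{-1/2}>0$.
\end{proof}

\begin{proof}[Proof of the uniqueness in Theorem~\ref{t.vector}]
Suppose first that $P_1$ is not a Dirac mass, and let $p_0\neq p_1$ be two maximizers in \eqref{e.vector}. Choose $T$ larger than both, and define $p$ and $h$ as in Proposition~\ref{p.concave}. Since $m_0\neq m_1$, the function $h$ is not zero, so $G>0$. The law of $p$ is the average of the laws of $p_0$ and $p_1$, so
\begin{equation*}
2\int\xi^*(p\,\id)=\int\xi^*(p_0\,\id)+\int\xi^*(p_1\,\id)<+\infty.
\end{equation*}
Thus $p$ gives a strictly larger value than the maximum, a contradiction.

Suppose now that $P_1=\delta_x$, and let $b=(|x|^2/D)\,\id$. The recursion \eqref{e.recursion} gives $\psi(p\,\id)=|x|^2\int p$. The functional in \eqref{e.vector} is then the integral of $p\,\id\cdot b-\xi^*(p\,\id)$. This integrand is at most $\xi(b)$, with equality exactly when $b$ maximizes the concave function $a\mapsto p\,\id\cdot a-\xi(a)$ on $S^D_+$. The matrix $\nabla\xi(b)$ is diagonal and invariant, so it equals $\ell\,\id$ for some $\ell\geq0$. If $x\neq0$, then $b$ is positive definite, and equality holds exactly when $p=\ell$. If $x=0$, equality holds exactly when $p\leq\ell$. The maximizer is therefore unique unless $x=0$ and $\nabla\xi(0)\neq0$.
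\end{proof}

\end{document}
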